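\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}
\newtheorem{Remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\gm}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The Linear Criterion for the BCS Gap Equation]
{A Short Proof of the Linear Criterion for the BCS Gap Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Hainzl, Hamza, Seiringer and Solovej states that the
  BCS gap equation has a non-trivial solution precisely when the
  normal state is unstable, and precisely when an explicit linear
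  operator has a negative eigenvalue. We give a short proof for all
  pair potentials in $L^{3/2}(\R^3)$, in which zero and positive
  temperature are treated together. It rests on one pointwise
  inequality. The gap equation is read off from a minimizing sequence
  by changing the states on a small ball in momentum space. The BCS
  functional is never differentiated, and neither its lower
  semicontinuity nor the existence of a minimizer is needed.
\end{abstract}


\maketitle

\section{Introduction}

In the theory of Bardeen, Cooper and Schrieffer \cite{BCS}, as adapted
to gases of fermionic atoms by Leggett \cite{Leg}, superfluidity is
signaled by a non-zero solution of the gap equation
\begin{equation}\label{gapintro}
\Delta(p)=-\frac1{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\,
\frac{\Delta(q)}{E(q)}\tanh\frac{E(q)}{2T}\,dq\,.
\end{equation}
Here $E(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}$, and $V$, $\mu$ and
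$T=1/\beta$ are the pair potential, the chemical potential and the
temperature. Hainzl, Hamza, Seiringer and Solovej
\cite[Theorem~1]{HHSS} discovered that the solvability of this {\it
nonlinear} equation is decided by the {\it linear} operator
\begin{equation}\label{linop}
K_{\beta,\mu}+V\,,\qquad
K_{\beta,\mu}=\frac{p^2-\mu}{\tanh\big(\beta(p^2-\mu)/2\big)}\,.
\end{equation}
A non-zero solution exists if and only if this operator has a negative
eigenvalue. Their criterion underlies the mathematical study of the
critical temperature, which is reviewed in \cite{HS16}. The purpose of
this paper is to give a simpler proof of it.

Most of the work in \cite{HHSS} goes into producing a solution of
\eqref{gapintro}, and it has three stages. A minimizer of the BCS
functional is constructed, using convexity, Mazur's theorem and
Fatou's lemma. Next, for $T>0$, the minimizer is shown to avoid the
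boundary of the set of states, where the derivative of the entropy is
infinite. Finally the functional is differentiated, and the resulting
equations are converted into \eqref{gapintro}. The case $T=0$ calls
for a separate argument. Instability of the normal state is obtained
from a second variation, again separately for $T>0$ and $T=0$.

Parts of this proof have since been shortened. Hainzl and Seiringer
\cite[Section~3]{HS08} pass from a solution to a negative eigenvalue
by the monotonicity of $x/\tanh x$. Br\"aunlich, Hainzl and Seiringer
\cite[Lemma~2]{BHS} give a concise derivation of the Euler--Lagrange
equation for $T>0$, which relies on \cite{HHSS} for the first two
stages; see also \cite[Proposition~3.1]{HS16}. In
\cite[Section~2.2]{BHS} the relative entropy inequality of
\cite{HLS,FHSS} is used to bound the functional from below by the
quadratic form of \eqref{linop}. That bound does not by itself yield a
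solution of \eqref{gapintro}. Recently Lemm and Roos \cite{LR},
studying a spin-imbalanced model at $T>0$, eliminated the momentum
distribution by a pointwise Legendre transform.

We replace all three stages by a single comparison. Given any state,
we exchange it, on a ball of radius $\rho$ in momentum space, for the
Gibbs state of its own mean field. If the pair wave function changes
by $\delta$, the linearized free energy drops by at least a constant
times $\|\delta\|_2^2$, as long as the ball stays away from the Fermi
sphere. The error made in linearizing is only
$O(\rho^2)\|\delta\|_2^2$. So a state of nearly minimal free energy
nearly solves the gap equation on every small such ball, and a weak
limit of such states solves it exactly. The inequality that measures
the drop, read in the opposite direction, also replaces the second
variation.

The inequality itself, Lemma~\ref{lem:gibbs} below, is not new. It is
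the $2\times2$ case of the relative entropy inequality of
\cite{HLS,FHSS}, and we prove it in a few lines in the pseudospin
coordinates of Anderson \cite{And}. Gibbs states with a prescribed gap
serve as trial and comparison states in \cite{FHSS,DGHL,LR}. Changing
a competitor by a large amount on a small set is the needle variation
of control theory \cite{PBGM}, which Ekeland \cite{Eke} applied to
approximate minimizers. Our contribution is to combine these two
devices in Lemma~\ref{lem:local}; we know of no earlier argument of
this kind for the BCS functional. The step from a solution to a
negative eigenvalue is that of \cite{HHSS,HS08}, to which we add a
check that the test function lies in $H^1$. None of the results of
these papers is assumed.

\section{Model and Main Result}

The setting is that of \cite{HHSS}. Fourier transform and convolution
are normalized by
\[
\hat\al(p)=(2\pi)^{-3/2}\int\al(x)e^{-ipx}dx\,,\qquad
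(g\ast h)(p)=(2\pi)^{-3/2}\int g(p-q)h(q)\,dq\,.
\]

\begin{definition}
  A {\it state} is a pair $(\gm,\al)$ with
  $\gm\in L^1(\R^3,(1+p^2)dp)$ and $\al\in H^1(\R^3)$ such that
  $0\le\gm\le1$ and $|\hat\al|^2\le\gm(1-\gm)$. The set of states is
  called $\de$. For real $V\in L^{3/2}(\R^3)$, $\mu\in\R$ and
  $T=1/\beta\in[0,\infty)$, the {\it BCS functional} on $\de$ is
  \[
  \F_\beta(\gm,\al)=\int\Big[(p^2-\mu)\gm
  +T\big(s\ln s+(1-s)\ln(1-s)\big)\Big]dp+\int V|\al|^2dx\,,
  \]
  where $s(p)\in[0,1]$ solves $s(1-s)=\gm(1-\gm)-|\hat\al|^2$.
\end{definition}

The {\it normal state} is $(\gm_0,0)$, with
$\gm_0(p)=[e^{\beta(p^2-\mu)}+1]^{-1}$. At $T=0$ we read
$\tanh(\beta t/2)$ as the sign of $t$. Then $K_{\beta,\mu}=|p^2-\mu|$,
and $\gm_0$ is the indicator function of $\{p^2<\mu\}$. The operator
\eqref{linop} is defined by its quadratic form on $H^1(\R^3)$.

\begin{Theorem}[Hainzl, Hamza, Seiringer, Solovej]\label{thm:main}
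  For every real $V\in L^{3/2}(\R^3)$, every $\mu\in\R$ and every
  $T=1/\beta\in[0,\infty)$, each of the following conditions implies
  the other two.
  \begin{itemize}
  \item[(i)] $\inf_\de\F_\beta<\F_\beta(\gm_0,0)$.
  \item[(ii)] For some $(\gm,\al)\in\de$ with $\al\ne0$, the function
    \begin{equation}\label{defDelta}
    \Delta(p)=\frac{p^2-\mu}{\half-\gm(p)}\,\hat\al(p)
    \end{equation}
    is a solution of
    \begin{equation}\label{gap}
    \Delta=-\hat V\ast\Big(\frac\Delta E\tanh\frac{\beta E}2\Big)\,,
    \qquad E=\sqrt{(p^2-\mu)^2+|\Delta|^2}\,.
    \end{equation}
  \item[(iii)] $K_{\beta,\mu}+V$ has a negative eigenvalue.
  \end{itemize}
\end{Theorem}

\begin{Remark}
  Nothing depends on how \eqref{defDelta} is read where $\gm=\half$.
  The state we construct has $\gm\ne\half$ almost everywhere, and when
  (ii) is assumed we use only $(\half-\gm)\Delta=(p^2-\mu)\hat\al$.
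\end{Remark}

The proof occupies Section~\ref{sec:proof}. The textbook facts about
$L^{3/2}$ potentials that it uses are verified in the Appendix.

\section{Properties of Approximate Minimizers of $\F_\beta$}
\label{sec:proof}

We abbreviate $\xi=p^2-\mu$ and $K=K_{\beta,\mu}$, so that
$|\xi|\le K\le|\xi|+2T$. The null set $\{\xi=0\}$ is ignored
throughout. For $\varphi\in H^1$ let
\[
W(\varphi)=\int V|\varphi|^2dx\,,\qquad
Q(\varphi)=\int K|\hat\varphi|^2dp+W(\varphi)\,.
\]
The facts just mentioned are the following.
\begin{itemize}
\item[(a)] There are constants $C_V$ and $C$ with
  $|W(\varphi)|\le C_V\|\nabla\varphi\|_2^2$ and
  $|W(\varphi)|\le\half\|\nabla\varphi\|_2^2+C\|\varphi\|_2^2$.
\item[(b)] If $\varphi_n\rightharpoonup\varphi$ weakly in $H^1$, then
  $W(\varphi_n)\to W(\varphi)$, and
  $\hat V\ast\hat\varphi_n\to\hat V\ast\hat\varphi$ pointwise.
\item[(c)] $\int\overline{(\hat V\ast\hat\varphi)}\,\hat\psi\,dp
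  =\int V\overline\varphi\,\psi\,dx$ for $\varphi,\psi\in H^1$.
\item[(d)] $K+V$ has a negative eigenvalue if and only if $Q$ takes a
  negative value.
\end{itemize}

Fix $p$. For $\gm\in\R$ and $a\in\C$ put
$r=\sqrt{(\gm-\half)^2+|a|^2}$. The constraint $|a|^2\le\gm(1-\gm)$
says that $r\le\half$, and then $s=\half\pm r$. Hence
$\F_\beta(\gm,\al)=\int f(\gm,\hat\al)\,dp+W(\al)$, where
\[
f(\gm,a)=\xi\gm+T\eta(r)\,,\qquad
\eta(r)=(\half+r)\ln(\half+r)+(\half-r)\ln(\half-r)\,.
\]
The integral converges on $\de$, because
$0\le-\eta(r)\le-\eta(|\gm-\half|)\le p^2\gm+e^{-p^2}$.

The {\it Gibbs state} with gap $z\in\C$ is the point $(\gm^z,a^z)$
given by
\begin{equation}\label{gibbsstate}
\gm^z=\frac12-\frac{\xi}{2K^z}\,,\quad a^z=\frac z{2K^z}\,,\quad
K^z=\frac{E^z}{\tanh(\beta E^z/2)}\,,\quad E^z=\sqrt{\xi^2+|z|^2}\,.
\end{equation}
Its value of $r$ is $r^z=\half\tanh(\beta E^z/2)\le\half$. Note that
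$\gm^0=\gm_0$ and $K^0=K$, and that $K^z$ is continuous and strictly
increasing in $|z|$. For a function $\Delta$ we insert $z=\Delta(p)$
at each $p$. The gap equation \eqref{gap} then reads
\begin{equation}\label{gap2}
\Delta=-2\,\hat V\ast a^\Delta\,.
\end{equation}

We need three lemmas. The first is a quantitative Gibbs variational
principle.

\begin{Lemma}\label{lem:gibbs}
  If $z\in\C$ and $|a|^2\le\gm(1-\gm)$, then
  \[
  f(\gm,a)-f(\gm^z,a^z)-\re\overline z(a-a^z)
  \ge K^z\big(|a-a^z|^2+(\gm-\gm^z)^2\big)\,.
  \]
\end{Lemma}

\begin{proof}
  By \eqref{gibbsstate}, the right side equals
  $K^z\big(r^2+(r^z)^2\big)+\xi(\gm-\half)-\re\overline za$. The left
  side minus the right side is therefore $h(r)-h(r^z)$, where
  $h(r)=T\eta(r)-K^zr^2$. If $T=0$, then $h$ is decreasing and
  $r^z=\half$. If $T>0$, then $h'(r)=2T\artanh(2r)-2K^zr$ is convex on
  $[0,\half)$ and vanishes at $0$ and at $r^z>0$, so $h'\le0$ to the
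  left of $r^z$ and $h'\ge0$ to the right. In both cases $r^z$
  minimizes $h$ on $[0,\half]$.
\end{proof}

\begin{Lemma}\label{lem:adm}
  If $\Delta$ is measurable and $a^\Delta=\hat\varphi$ with
  $\varphi\in H^1$, then $(\gm^\Delta,\varphi)\in\de$.
\end{Lemma}

\begin{proof}
  Only the decay of $\gm^\Delta$ is in question. Where $\xi>0$ we have
  $\gm^\Delta\le\half$, and since $r^\Delta\ge r^0$,
  \[
  \half\gm^\Delta\le\gm^\Delta(1-\gm^\Delta)
  =\tfrac14-(r^\Delta)^2+|\hat\varphi|^2
  \le\gm_0(1-\gm_0)+|\hat\varphi|^2\,.
  \]
  The right side belongs to $L^1(\R^3,(1+p^2)dp)$.
\end{proof}

The third lemma is the main step. It bounds the local error in the gap
equation by the excess free energy.

\begin{Lemma}\label{lem:local}
  Let $(\gm,\al)\in\de$ and $\Delta=-2\hat V\ast\hat\al$. For every
  ball $B\subset\R^3$ of radius $\rho$,
  \[
  \F_\beta(\gm,\al)-\inf_\de\F_\beta\ge
  \Big(\inf_BK-C_V\rho^2\Big)
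  \int_B\big(|\hat\al-a^\Delta|^2+(\gm-\gm^\Delta)^2\big)\,dp\,.
  \]
\end{Lemma}

\begin{proof}
  Replace $(\gm,\hat\al)$ by $(\gm^\Delta,a^\Delta)$ on $B$. As $B$ is
  bounded, the result is a state $(\gm',\al-\delta)\in\de$, with
  $\hat\delta=1_B\,(\hat\al-a^\Delta)$. By (c),
  \[
  W(\al)-W(\al-\delta)=-\re\int_B\overline\Delta\,\hat\delta\,dp
  -W(\delta)\,.
  \]
  Lemma~\ref{lem:gibbs} with $z=\Delta(p)$, together with
  $K^\Delta\ge K$, now gives
  \[
  \F_\beta(\gm,\al)-\F_\beta(\gm',\al-\delta)\ge
  \int_BK\big(|\hat\delta|^2+(\gm-\gm^\Delta)^2\big)\,dp-W(\delta)\,.
  \]
  If $p_0$ is the center of $B$, then by (a)
  \[
  W(\delta)=W(e^{-ip_0x}\delta)\le
  C_V\int_B|p-p_0|^2|\hat\delta|^2dp
  \le C_V\rho^2\int_B|\hat\delta|^2dp\,.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (i) $\Rightarrow$ (ii): Lemma~\ref{lem:gibbs} with $z=0$, and then
  (a), show that on $\de$
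  \begin{equation}\label{lower}
  \F_\beta(\gm,\al)-\F_\beta(\gm_0,0)\ge Q(\al)
  \ge\int(\half p^2-\mu-C)|\hat\al|^2dp
  \ge\tfrac14\|\al\|_{H^1}^2-C'\,.
  \end{equation}
  In the last step we used $|\hat\al|\le\half$ on a bounded set of
  momenta. Thus $\inf_\de\F_\beta$ is finite, and there is a
  minimizing sequence $(\gm_n,\al_n)_{n\ge1}$ with
  $\al_n\rightharpoonup\al$ weakly in $H^1$. Since $W\le Q$, it
  follows from (b), \eqref{lower} and (i) that
  $W(\al)\le\inf_\de\F_\beta-\F_\beta(\gm_0,0)<0$. In particular
  $\al\ne0$.

  Put $\Delta_n=-2\hat V\ast\hat\al_n$ and
  $\Delta=-2\hat V\ast\hat\al$. Because $K\ge|\xi|$, the set
  $\{\xi\ne0\}$ is covered by countably many balls $B$ with
  $\inf_BK>C_V\rho^2$. On each of them, $\hat\al_n-a^{\Delta_n}\to0$
  in $L^2(B)$ by Lemma~\ref{lem:local}. On the other hand,
  $a^{\Delta_n}\to a^\Delta$ in $L^2(B)$ by (b) and dominated
  convergence. Hence $\hat\al=a^\Delta$ almost everywhere, and so
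  $\Delta$ solves \eqref{gap2}. The pair $(\gm^\Delta,\al)$ lies in
  $\de$ by Lemma~\ref{lem:adm}, and it satisfies \eqref{defDelta} by
  \eqref{gibbsstate}.

  (ii) $\Rightarrow$ (iii): From $(\half-\gm)\Delta=\xi\hat\al$ we see
  that $\Delta$ is not zero, and that
  $(\half-\gm)^2E^2=\xi^2r^2\le\xi^2/4$. Therefore
  \[
  |a^\Delta|^2\le\frac{|\Delta|^2}{4E^2}=\frac14-\frac{\xi^2}{4E^2}
  \le\gm(1-\gm)\,,
  \]
  so $a^\Delta=\hat\varphi$ for a non-zero $\varphi\in H^1$. Equation
  \eqref{gap2} says that $\hat V\ast\hat\varphi=-K^\Delta\hat\varphi$,
  and (c) gives
  \[
  Q(\varphi)=\int(K-K^\Delta)|\hat\varphi|^2dp\,.
  \]
  This is negative, as $K^\Delta>K$ wherever $\hat\varphi\ne0$. Now
  apply (d).

  (iii) $\Rightarrow$ (i): Choose $\psi\in H^1$ with $Q(\psi)<0$, and
  let $\Delta=2tK\hat\psi$ with $t>0$. Then $a^\Delta=t\hat\psi_t$,
  where $\hat\psi_t=(K/K^\Delta)\hat\psi$. The factor $K/K^\Delta$
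  lies in $(0,1]$ and tends to $1$ pointwise as $t\to0$. Hence
  $\psi_t\to\psi$ in $H^1$, and $(\gm^\Delta,t\psi_t)\in\de$ by
  Lemma~\ref{lem:adm}. We use Lemma~\ref{lem:gibbs} with $z=\Delta(p)$
  and $(\gm,a)=(\gm_0,0)$. Since
  $\overline\Delta a^\Delta=2K^\Delta|a^\Delta|^2$, it yields
  \[
  f(\gm^\Delta,a^\Delta)-f(\gm_0,0)\le K^\Delta|a^\Delta|^2
  \le t^2K|\hat\psi|^2\,.
  \]
  Consequently
  \[
  \F_\beta(\gm^\Delta,t\psi_t)-\F_\beta(\gm_0,0)
  \le t^2\big(Q(\psi)+W(\psi_t)-W(\psi)\big)\,,
  \]
  which is negative for small $t$.
\end{proof}

\begin{Remark}
  The existence of a minimizer and its Euler--Lagrange equations,
  which are the starting point in \cite{HHSS}, come out as
  by-products. In the first part of the proof, condition (i) served
  only to show that $\al\ne0$. Lemma~\ref{lem:local} also gives
  $\gm_n\to\gm^\Delta$ in each $L^2(B)$, so a subsequence of
  $(\gm_n,\hat\al_n)$ converges to $(\gm^\Delta,\hat\al)$ almost
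  everywhere. By (b) and Fatou's lemma, applied to
  $f(\gm_n,\hat\al_n)-f(\gm_0,0)\ge0$, the limit is a minimizer. For
  any minimizer the left side in Lemma~\ref{lem:local} vanishes, so
  $\gm=\gm^\Delta$ and $\hat\al=a^\Delta$ with
  $\Delta=-2\hat V\ast\hat\al$. This holds for all $T\ge0$.
\end{Remark}

\appendix
\section{Background on the Potential Energy}

For completeness we recall why (a)--(d) hold. Compare
\cite[Chapter~11]{LL}.

(a) The inequalities of H\"older and Sobolev give
$|W(\varphi)|\le\|V\|_{3/2}\|\varphi\|_6^2\le
c\|V\|_{3/2}\|\nabla\varphi\|_2^2$. For the second bound, split $V$
into a bounded part and a part of small $L^{3/2}$ norm.

(b) If $V$ is bounded with compact support, then
$W(\varphi_n)\to W(\varphi)$ by Rellich's theorem. The preceding
estimate extends this to all $V\in L^{3/2}$. Next, $H^1\subset L^3$
implies $\|V\varphi\|_1\le c\|V\|_{3/2}\|\varphi\|_{H^1}$. Moreover
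$\hat V\in L^3$ by the Hausdorff--Young inequality, and
$\hat\varphi\in L^{3/2}$ by H\"older's inequality. Thus, for each $p$,
both sides of $(\hat V\ast\hat\varphi)(p)=\widehat{V\varphi}(p)$ are
absolutely convergent integrals and bounded bilinear forms on
$L^{3/2}\times H^1$. They agree on Schwartz functions, hence always.
Being a bounded linear functional of $\varphi$, this quantity is weakly
continuous.

(c) This is Parseval's identity for
$V\varphi\in L^{6/5}\subset H^{-1}$ and $\psi\in H^1$.

(d) An eigenfunction with a negative eigenvalue makes $Q$ negative.
Conversely, minimize $Q$ over $\{\psi\in H^1:\|\psi\|_2\le1\}$.
Minimizing sequences are bounded in $H^1$ by (a), and $Q$ is weakly
lower semicontinuous by (b), so the minimum is attained. If it is
negative, the minimizer has norm one and is an eigenfunction whose
eigenvalue is that minimum.

\begin{thebibliography}{99}

\bibitem{And} P.W. Anderson, {\it Random-phase approximation in the
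  theory of superconductivity}, Phys. Rev. {\bf 112} (1958),
  1900--1916.

\bibitem{BCS} J. Bardeen, L.N. Cooper, J.R. Schrieffer, {\it Theory of
  superconductivity}, Phys. Rev. {\bf 108} (1957), 1175--1204.

\bibitem{BHS} G. Br\"aunlich, C. Hainzl, R. Seiringer, {\it
  Translation-invariant quasi-free states for fermionic systems and
  the BCS approximation}, Rev. Math. Phys. {\bf 26} (2014), 1450012;
  arXiv:1305.5135.

\bibitem{DGHL} A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, {\it
  Persistence of translational symmetry in the BCS model with radial
  pair interaction}, Ann. Henri Poincar\'e {\bf 19} (2018),
  1507--1527; arXiv:1612.03303.

\bibitem{Eke} I. Ekeland, {\it On the variational principle},
  J. Math. Anal. Appl. {\bf 47} (1974), 324--353.

\bibitem{FHSS} R.L. Frank, C. Hainzl, R. Seiringer, J.P. Solovej, {\it
  Microscopic derivation of Ginzburg--Landau theory},
  J. Amer. Math. Soc. {\bf 25} (2012), 667--713.

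\bibitem{HHSS} C. Hainzl, E. Hamza, R. Seiringer, J.P. Solovej, {\it
  The BCS functional for general pair interactions},
  Commun. Math. Phys. {\bf 281} (2008), 349--367;
  arXiv:math-ph/0703086.

\bibitem{HLS} C. Hainzl, M. Lewin, R. Seiringer, {\it A nonlinear
  model for relativistic electrons at positive temperature},
  Rev. Math. Phys. {\bf 20} (2008), 1283--1307; arXiv:0802.4054.

\bibitem{HS08} C. Hainzl, R. Seiringer, {\it Spectral properties of
  the BCS gap equation of superfluidity}, Proceedings of QMath10
  (2008); arXiv:0802.0446.

\bibitem{HS16} C. Hainzl, R. Seiringer, {\it The
  Bardeen--Cooper--Schrieffer functional of superconductivity and its
  mathematical properties}, J. Math. Phys. {\bf 57} (2016), 021101;
  arXiv:1511.01995.

\bibitem{Leg} A.J. Leggett, {\it Diatomic molecules and Cooper pairs},
  in: Modern Trends in the Theory of Condensed Matter, Springer, 1980.

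\bibitem{LR} M. Lemm, B. Roos, {\it A first-order phase transition in
  spin-imbalanced BCS theory of superconductivity}, preprint (2026),
  arXiv:2610.38961.

\bibitem{LL} E.H. Lieb, M. Loss, {\it Analysis}, 2nd ed.,
  Amer. Math. Soc., 2001.

\bibitem{PBGM} L.S. Pontryagin, V.G. Boltyanskii, R.V. Gamkrelidze,
  E.F. Mishchenko, {\it The Mathematical Theory of Optimal Processes},
  Interscience, 1962.

\end{thebibliography}

\end{document}
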